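\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,xcolor}
\usepackage[T1]{fontenc}
\definecolor{darkblue}{rgb}{0,0,0.7}
\usepackage[colorlinks=true,citecolor=darkblue,linkcolor=darkblue]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\defn}[1]{\emph{\color{darkblue}#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Pseudonormal Reflection Subgroups]{Pseudonormal Reflection Subgroups\\ of Complex Reflection Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

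\begin{document}

\begin{abstract}
Arreche and Williams refined the Orlik--Solomon formula for a complex reflection group by a statistic attached to a normal reflection subgroup. We extend their factorization to chains of reflection subgroups that need not be normal, and to a class of modules larger than the Galois twists. Normality is replaced by a condition that is checked one reflecting hyperplane at a time. In the untwisted case, with the statistic computed on basic invariants, this condition is both necessary and sufficient.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Exponents}
Let $G\subset\GL(V)$ be a complex reflection group on a space of dimension $r$, and write $\fix_V(g)$ for the dimension of the fixed space $V^g$. If the basic invariants of $G$ have degrees $e_i+1$, then
\begin{equation}\label{eq:ST}
\sum_{g\in G}q^{\fix_V(g)}=\prod_{i=1}^r(q+e_i).
\end{equation}
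Shephard and Todd obtained this identity from their classification~\cite{ST}. Solomon later explained it~\cite{So}: the invariant differential forms are an exterior algebra over the invariant polynomials, and \eqref{eq:ST} is a limit of their Poincar\'e series.

\subsection{Galois twists}
Every $G$-module $M$ has \defn{exponents} $e_i^G(M)$, the degrees of a homogeneous basis of $(S(V^*)\otimes M^*)^G$ over $S(V^*)^G$. We call $M$ \defn{admissible} if $\dim M=r$ and
\[\dim M^{G_X}\geq\dim X\]
for every intersection $X$ of reflecting hyperplanes, where $G_X$ is the pointwise stabilizer of $X$. For admissible $M$, let $\lambda_i$ and $\mu_i$ be the eigenvalues of $g$ on $V$ and on $M$, and put
\[w_M(g)=\frac{\prod_{\mu_i\neq1}(1-\mu_i)}{\prod_{\lambda_i\neq1}(1-\lambda_i)}\quad\text{if }\fix_M(g)=\fix_V(g),\qquad w_M(g)=0\quad\text{otherwise}.\]
The main examples are the Galois twists $V^\sigma$, obtained by applying a field automorphism $\sigma$ to matrix entries. For these, $w_{V^\sigma}(g)=\prod_{\lambda_i\neq1}(1-\lambda_i^\sigma)/(1-\lambda_i)$.

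\begin{theorem}[{\cite[Theorem 3.3]{OS}}]\label{thm:OS}
For every Galois twist $V^\sigma$,
\[\sum_{g\in G}w_{V^\sigma}(g)\,q^{\fix_V(g)}=\prod_{i=1}^r\bigl(q+e_i^G(V^\sigma)\bigr).\]
\end{theorem}

\subsection{Normal reflection subgroups}
If $N\trianglelefteq G$ is generated by reflections, then $G/N$ acts by reflections on the vector space $E=V/N$~\cite{BBR}. Arreche and Williams used this second action to refine Theorem~\ref{thm:OS}, and thereby explained identities found case by case in~\cite{Wi}. Let $\mathcal C_N$ be the space of $N$-harmonic polynomials, and let $U^N_\sigma$ be the $G$-module dual to $(\mathcal C_N\otimes(V^\sigma)^*)^N$.

\begin{theorem}[{\cite[Theorems 1.3 and 1.4]{AW}}]\label{thm:AW}
Let $N$ be a normal reflection subgroup of $G$. The exponents can be indexed so that $e_i^N(V^\sigma)+e_i^G(U^N_\sigma)=e_i^G(V^\sigma)$ and
\[\sum_{g\in G}w_{V^\sigma}(g)\,q^{\fix_V(g)}t^{\fix_E(g)}=\prod_{i=1}^r\bigl(qt+e_i^N(V^\sigma)t+e_i^G(U^N_\sigma)\bigr).\]
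\end{theorem}

Their proof relies on normality throughout. The group $G$ has to act on $E$ and on $U_\sigma^N$, and the sum over a coset $Ng$ is evaluated by the twisted invariant theory of Bonnaf\'e, Lehrer and Michel~\cite{BLM}, in which $g$ normalizes $N$.

\subsection{Pseudonormal reflection subgroups}
The statistic in Theorem~\ref{thm:AW} makes sense for any reflection subgroup $N\leq G$. Put
\[\fix_{V/N}(g)=\max_{n\in N}\fix_V(gn).\]
If $N$ is normal this is $\fix_E(g)$, because the preimage of $E^g$ under the finite map $V\to E$ is the union of the spaces $V^{gn}$ (cf.~\cite{Sp}). The factorization, on the other hand, can fail. For $\mathfrak S_2\times\mathfrak S_2<\mathfrak S_4$, the sum at $q=1$ has the irreducible factor $t^2+4t+1$.

We show that what the factorization needs is a condition on single reflections. Say that $N$ is \defn{$V$-pseudonormal} in $G$ if its basic invariants can be chosen so that each reflection of $G$ fixes a subspace of codimension at most one in their span. \emph{The span is not required to be $G$-stable.} Definition~\ref{def:pseudo} gives the corresponding notion for any admissible module $M$.

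\begin{theorem}\label{thm:normal}
A normal reflection subgroup of $G$ is $M$-pseudonormal for every admissible $G$-module $M$.
\end{theorem}

There are many other examples. The subgroup $G(m,1,h)\times C_d^{\,n-h}$ of $G(m,1,n)$, where $d\mid m$, is $V^\sigma$-pseudonormal for every $\sigma$. All reflection subgroups of a dihedral group are $V$-pseudonormal, and so are both members of the chain $G(4,4,4)<G_{29}$ in $G_{31}$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $M$ be an admissible $G$-module, and let $N_1\leq\dots\leq N_k\leq N_{k+1}=G$ be reflection subgroups that are $M$-pseudonormal in $G$. Then the exponents $e_i^{N_j}=e_i^{N_j}(M)$ can be indexed so that they increase weakly with $j$ and
\begin{multline*}
\sum_{g\in G}w_M(g)\,q^{\fix_V(g)}\prod_{j=1}^kt_j^{\fix_{V/N_j}(g)}\\
=\prod_{i=1}^r\Bigl((q+e_i^{N_1})\,t_1\cdots t_k+\sum_{j=1}^k\bigl(e_i^{N_{j+1}}-e_i^{N_j}\bigr)\,t_{j+1}\cdots t_k\Bigr).
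\end{multline*}
\end{theorem}

Theorem~\ref{thm:AW} is the case in which $k=1$, $N_1$ is normal and $M=V^\sigma$. We actually prove a finer identity, Theorem~\ref{thm:refined}, with a separate variable for each distinct exponent of each $N_j$. To our knowledge, both the passage to chains and this finer identity are new even for normal subgroups. The lattice of normal reflection subgroups, and hence the supply of normal chains, is described by Waldron in~\cite{Wa}.

In the untwisted case the hypothesis is exactly the right one, in the following sense.

\begin{theorem}\label{thm:converse}
Let $N$ be any reflection subgroup of $G$, let $E^*$ be the span of a system of basic invariants of $N$, and put $\fix_E(g)=\dim\{f\in E^*\mid gf=f\}$. The following are equivalent:
\begin{enumerate}[(i)]
\item $\sum_{g\in G}q^{\fix_V(g)}t^{\fix_E(g)}=\prod_{i=1}^r(qt+a_it+b_i)$ for some constants $a_i,b_i$;
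\item $\fix_E(s)\geq r-1$ for every reflection $s\in G$;
\item $\fix_E(g)=\fix_{V/N}(g)$ for every $g\in G$.
\end{enumerate}
\end{theorem}

With $\fix_{V/N}$ in place of $\fix_E$ in (i), pseudonormality remains necessary in types $A$, $D$, $E$ and $H$ (Proposition~\ref{prop:ADEH}), but not in general (Section~\ref{sec:limit}). We do not prove a converse for twisted modules.

The closest earlier work on non-normal subgroups is by Athanasiadis and Roichman~\cite{AR}. For a real group, $r-\fix_{V/N}(g)$ is their absolute length of the coset $gN$. They prove that the generating function for absolute length on $G$ is the product of those on $N$ and on $G/N$ exactly when each coset has a minimum in the absolute order. They also show that the reflection subgroups with this property are the parabolic subgroups of modular flats, which links their identity to Stanley's factorization theorem~\cite{Sta}. For those subgroups, the case $k=1$, $M=V$ of Theorem~\ref{thm:main} follows from their work.

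From~\cite{So,OS} we take the specialization of the Poincar\'e series, and from~\cite{AW} the idea of working one coset at a time. Without normality there are no eigenvalues on $V/N$ with which to evaluate a coset sum. We show instead that each basic covariant of $N$ fixed by $g$ forces a linear factor in the sum over $gN$. For pseudonormal $N$ there are enough such factors to determine this sum up to a constant. The constants are then assembled by M\"obius inversion over a hyperplane arrangement in the space of basic covariants.

\subsection{Organization}
Section~\ref{sec:invariants} collects the invariant theory that we use. Section~\ref{sec:pseudo} introduces pseudonormal subgroups, proves Theorem~\ref{thm:normal}, matches exponents along a chain, and studies coset sums. Theorems~\ref{thm:main} and~\ref{thm:converse} are proved in Section~\ref{sec:proofs}. In Section~\ref{sec:revisited} we recover Theorem~\ref{thm:AW}, and in Section~\ref{sec:classification} we classify the subgroups for which the sum factors in types $A$, $D$, $E$ and $H$. Section~\ref{sec:examples} contains examples.

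\section{Invariant Theory of Reflection Groups}\label{sec:invariants}

Let $S=S(V^*)$, and let $S_+$ be its ideal of polynomials without constant term. Let $\A$ be the set of reflecting hyperplanes of $G$, and let $\ell_H\in V^*$ define $H\in\A$. A \defn{flat} is an intersection of members of $\A$; we include $V$. A point of a flat $X$ is \defn{generic} if it lies only on those $H\in\A$ that contain $X$. The trivial group counts as a reflection subgroup. We fix an admissible module $M$, and write $w=w_M$ and $e_i^K=e_i^K(M)$.

\subsection{Steinberg's Theorem}
For $K\leq G$, we denote by $K_X$ the pointwise stabilizer of $X$ in $K$.

\begin{theorem}[\cite{St}]\label{thm:steinberg}
If $K$ is generated by reflections, then so is $K_X$ for every $X\subseteq V$.
\end{theorem}

It follows that every $V^g$ is a flat, and that $G_v=G_X$ for generic $v\in X$. Taking $X=V^g$ in the definition of admissibility gives $\fix_M(g)\geq\fix_V(g)$.

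\subsection{Gutkin's Theorem}
We view elements of $S\otimes M^*$ as polynomial maps $V\to M^*$, graded by polynomial degree. For a reflection subgroup $K$, the module $\Omega^K=(S\otimes M^*)^K$ is free of rank $r$ over $S^K$. A \defn{frame} of $K$ is the $\CC$-span of a homogeneous basis of $\Omega^K$. For every frame $U$ of $K$ and every $v\in V$,
\begin{equation}\label{eq:eval}
\{u(v)\mid u\in U\}=\{\omega(v)\mid\omega\in\Omega^K\}=(M^*)^{K_v}.
\end{equation}
Indeed, given $\theta\in(M^*)^{K_v}$, we may average $f\otimes\theta$ over $K$, where $f\in S$ equals $1$ at $v$ and vanishes on the rest of the orbit $Kv$.

Let $H\in\A$. By admissibility, $M=\CC\eta_H\oplus M'$ as a module for the cyclic group $G_H$, with $G_H$ acting trivially on $M'$. Let $\theta_H\in M^*$ vanish on $M'$ and take the value $1$ on $\eta_H$. For $K\leq G$, let $\kappa_K(H)$ be the least $\kappa\geq0$ such that $K_H$ fixes $\ell_H^\kappa\otimes\theta_H$. This number increases weakly with $K$. Expanding in powers of $\ell_H$ shows that, for $\omega\in S\otimes M^*$,
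\begin{equation}\label{eq:order}
\text{if $K_H$ fixes $\omega$, then $\ell_H^{\kappa_K(H)}$ divides $\langle\omega,\eta_H\rangle\in S$.}
\end{equation}

\begin{theorem}[{Gutkin; see \cite[Theorem 10.13]{LT}}]\label{thm:gutkin}
Let $K$ be a reflection subgroup. Up to a nonzero scalar, the determinant of a basis of a frame of $K$, written in a basis of $M^*$, is $\Delta_K=\prod_{H\in\A}\ell_H^{\kappa_K(H)}$.
\end{theorem}

Let $L^K$ be the $S$-submodule of $S\otimes M^*$ generated by $\Omega^K$. Since $\Delta_K\neq0$, we may identify $L^K$ with $S\otimes U$ for any frame $U$ of $K$. The first part of the next lemma is the argument of Saito's criterion~\cite{Sa}.

\begin{lemma}\label{lem:saito}
Let $K$ and $N$ be reflection subgroups of $G$.
\begin{enumerate}[(i)]
\item $L^K=\{\omega\in S\otimes M^*\mid\ell_H^{\kappa_K(H)}\text{ divides }\langle\omega,\eta_H\rangle\text{ for all }H\in\A\}$.
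\item If $K_H$ fixes a frame of $N$ pointwise, then $\kappa_K(H)\leq\kappa_N(H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\ell_H^\kappa$ divides $\langle\omega_i,\eta_H\rangle$ for $i=1,\dots,r$, then it divides $\det(\omega_1,\dots,\omega_r)$. Together with \eqref{eq:order} and Theorem~\ref{thm:gutkin}, this gives (ii). In (i), the inclusion $\subseteq$ is \eqref{eq:order}. Conversely, any $r$ elements of the right-hand side have determinant divisible by $\Delta_K$. By Cramer's rule, each element of the right-hand side therefore has polynomial coordinates with respect to a frame of $K$.
\end{proof}

\subsection{Orlik--Solomon's Theorem}
The module $M$ is \defn{amenable} for a reflection subgroup $K$ if $\sum_ie_i^K$ is the least degree of a nonzero element of $(S\otimes\bigwedge^rM^*)^K$.

\begin{theorem}[{\cite[Theorem 3.1]{OS}}]\label{thm:exterior}
If $M$ is amenable for $K$, then $(S\otimes\bigwedge M^*)^K$ is the exterior algebra over $S^K$ on any frame of $K$.
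\end{theorem}

An admissible module is amenable for every $K$. Indeed, $G_H$ acts on $\bigwedge^rM^*$ as it does on $\theta_H$, so every element of $(S\otimes\bigwedge^rM^*)^K$ is divisible by $\Delta_K$. The exterior product of a basis of a frame attains the degree of $\Delta_K$.

\section{Pseudonormal Reflection Subgroups}\label{sec:pseudo}

For a subspace $U\subseteq S\otimes M^*$, we write $U^g$ and $U^K$ for the vectors of $U$ fixed by $g$ and by $K$, whether or not $U$ is stable. If $U$ is graded, then so are these subspaces. If $U$ is a frame of $N$, then $U^g$ depends only on the coset $gN$.

\begin{definition}\label{def:pseudo}
A frame $U$ of a reflection subgroup $N\leq G$ is \defn{adapted} if, for every $H\in\A$, the subspace $U^{G_H}$ has codimension at most one in $U$, and equals $U$ when $\kappa_N(H)=\kappa_G(H)$. The subgroup $N$ is \defn{$M$-pseudonormal} in $G$ if it has an adapted frame.
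\end{definition}

\begin{remark}\label{rem:V}
For $M=V$ this agrees with the definition in the introduction. Here $\kappa_K(H)=|K_H|-1$, so $\kappa_N(H)=\kappa_G(H)$ forces $G_H\leq N$, and the second requirement is automatic. If $E^*$ is spanned by basic invariants of $N$, then $dE^*$ is a frame~\cite{So}. It is adapted exactly when $E^*$ satisfies Theorem~\ref{thm:converse}(ii). Conversely, multiplication $S\otimes V^*\to S$ is equivariant and sends $df$ to $(\deg f)f$. It therefore carries a homogeneous basis of any frame to a basis of $S^N_+/(S^N_+)^2$, that is, to a system of basic invariants. If the frame is adapted, the span of these invariants satisfies Theorem~\ref{thm:converse}(ii).
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
Since $N$ is normal, $G$ acts on $\Omega^N$. Any graded $G$-stable complement $U$ to $S^N_+\Omega^N$ is a frame, and we show that it is adapted.

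Let $v\in H$ be generic. By \eqref{eq:eval}, evaluation at $v$ is a $G_H$-equivariant surjection $U\to(M^*)^{N_H}$. Hence $\dim U^{G_H}\geq\dim(M^*)^{G_H}\geq r-1$.

Suppose that $\kappa_N(H)=\kappa_G(H)=\kappa$. The exterior product of a basis of $U$ is $\delta\,\ell_H^\kappa\otimes\theta$, where $\theta$ spans $\bigwedge^rM^*$ and $\ell_H$ does not divide $\delta$. The group $G_H$ fixes $\ell_H^\kappa\otimes\theta$, so it acts on $\delta$ by the determinant of its action on $U$. This character is trivial, because $\delta$ does not vanish on $H$. A finite group that fixes a hyperplane of $U$ and has determinant $1$ acts trivially on $U$.
\end{proof}

\subsection{Roots}
Let $U$ be an adapted frame of $N$, and put
\[\A_N=\{H\in\A\mid\kappa_N(H)<\kappa_G(H)\}.\]
For $H\in\A_N$, Lemma~\ref{lem:saito}(ii) shows that $U^{G_H}\neq U$. Thus $U^{G_H}$ is the kernel of a nonzero linear form $\xi_H$, which we call the \defn{root} of $H$. We extend $\xi_H$ to an $S$-linear map $L^N=S\otimes U\to S$.

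\begin{lemma}\label{lem:roots}
Let $H\in\A_N$, let $\kappa_N(H)\leq\kappa\leq\kappa_G(H)$, and let $\omega\in L^N$. Then $\ell_H^\kappa$ divides $\langle\omega,\eta_H\rangle$ if and only if $\ell_H^{\kappa-\kappa_N(H)}$ divides $\xi_H(\omega)$. Consequently, for every reflection subgroup $K$ with $N\leq K\leq G$,
\begin{equation}\label{eq:LK}
L^K=\bigl\{\omega\in S\otimes U\bigm|\ell_H^{\kappa_K(H)-\kappa_N(H)}\text{ divides }\xi_H(\omega)\text{ for all }H\in\A_N\bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
Choose a basis of $U$ with $\xi_H(u_1)=1$ and $u_2,\dots,u_r\in U^{G_H}$. By \eqref{eq:order}, $\ell_H^{\kappa_G(H)}$ divides $\langle u_i,\eta_H\rangle$ for $i\geq2$. Hence $\langle\omega,\eta_H\rangle\equiv\xi_H(\omega)\langle u_1,\eta_H\rangle$ modulo $\ell_H^{\kappa_G(H)}$. By \eqref{eq:order} and Theorem~\ref{thm:gutkin}, $\langle u_1,\eta_H\rangle$ vanishes to order exactly $\kappa_N(H)$ along $H$. This proves the first claim. The second follows from Lemma~\ref{lem:saito}(i), since $\kappa_K(H)=\kappa_N(H)$ for $H\notin\A_N$.
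\end{proof}

The condition on hyperplanes now propagates to all flats. For normal subgroups and Galois twists, the last inequality below is \cite[Proposition 3.2]{BLM}.

\begin{proposition}\label{prop:rank}
For every flat $X$ we have $\dim U^{G_X}\geq\dim X$. In particular, $\dim U^g\geq\fix_{V/N}(g)$ for all $g\in G$.
\end{proposition}

\begin{proof}
Let $v\in X$ be generic, and let $u_1,\dots,u_r$ be a basis of $U$. Given $\omega=\sum_if_iu_i\in\Omega^G$ with $f_i\in S$, put $u=\sum_if_i(v)u_i\in U$. By \eqref{eq:LK} with $K=G$, we have $\xi_H(u)=0$ for every $H\in\A_N$ containing $X$. So $u\in U^{G_X}$ by Theorem~\ref{thm:steinberg}. Since $u(v)=\omega(v)$, \eqref{eq:eval} shows that evaluation at $v$ maps $U^{G_X}$ onto $(M^*)^{G_X}$, which has dimension at least $\dim X$. For the last claim, take $X=V^{gn}$ and note that $U^g=U^{gn}\supseteq U^{G_X}$.
\end{proof}

\subsection{Numerology}\label{sec:numerology}
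A \defn{splitting} of an adapted frame is a decomposition $U=\bigoplus_aU_a$ into graded subspaces such that each root is nonzero on only one summand. Since each $\ker\xi_H$ is graded, the decomposition by degree is a splitting.

Given a splitting and a reflection subgroup $K\geq N$, \eqref{eq:LK} gives
\[L^K=\bigoplus_aL^K_a,\qquad\text{where }L^K_a=L^K\cap(S\otimes U_a).\]
Each $L^K_a$ is a graded summand of a free module, so it is free, of rank $\dim U_a$. We put $\psi^K_a(y)=\prod(y+e)$, where $e$ runs over the degrees of a homogeneous basis of $L_a^K$. Then $\prod_a\psi_a^K(y)=\prod_i(y+e_i^K)$.

The adapted frames of two nested subgroups need not be related to each other. Splittings can nevertheless be transported from the smaller subgroup to the larger.

\begin{lemma}\label{lem:transport}
Let $N\leq N'$ have adapted frames $U$ and $U'$, and let $U=\bigoplus_aU_a$ be a splitting. Then there is a splitting $U'=\bigoplus_aU'_a$ that yields the same polynomials $\psi_a^K$ for every reflection subgroup $K\geq N'$.
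\end{lemma}

\begin{proof}
Let $\pi_a$ be the projection of $L^N$ onto $S\otimes U_a$. It preserves $L^{N'}=S\otimes U'$, so it induces a degree-preserving projection of $U'\simeq L^{N'}/S_+L^{N'}$. Let $U'_a$ be the image of this projection, and let $\pi'_a$ be the projection of $L^{N'}$ onto $S\otimes U'_a$.

Let $H\in\A_{N'}\subseteq\A_N$, with root $\xi'_H$ on $U'$. Consider
\[B=\bigl\{\omega\in L^{N'}\bigm|\ell_H^{\kappa_{N'}(H)+1}\text{ divides }\langle\omega,\eta_H\rangle\bigr\}.\]
By Lemma~\ref{lem:roots} for $N$, every $\pi_a$ preserves $B$. By Lemma~\ref{lem:roots} for $N'$, the image of $B$ in $U'$ is $\ker\xi'_H$. This hyperplane is therefore the sum of its intersections with the $U'_a$, and so the $U'_a$ form a splitting.

Both $\pi_a$ and $\pi'_a$ now preserve $L^K$. The endomorphism $\rho=\sum_a\pi'_a\pi_a$ of $L^{N'}$ preserves degrees and is the identity modulo $S_+$, so $\rho-1$ is nilpotent. Hence $\rho$ restricts to a graded automorphism of $L^K$. Since $\rho\pi_a=\pi'_a\rho$, it carries $\pi_aL^K$ isomorphically onto $\pi'_aL^K$.
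\end{proof}

For a word $\ba=(a_1,\dots,a_j)$ of nonnegative integers, write $|\ba|=j$ and $\ba^-=(a_1,\dots,a_{j-1})$. For the empty word, put $\psi^K_\emptyset(y)=\prod_i(y+e_i^K)$.

\begin{proposition}\label{prop:words}
Let $N_1\leq\dots\leq N_k$ have adapted frames $U_1,\dots,U_k$. There are splittings $U_j=\bigoplus_{|\ba|=j}U_\ba$, with $U_\ba$ homogeneous of degree $a_j$, such that
\begin{equation}\label{eq:refine}
\psi^K_\bb=\prod_{\ba^-=\bb}\psi^K_\ba
\end{equation}
whenever $|\bb|=j-1$ and $K\geq N_j$ is a reflection subgroup.
\end{proposition}

\begin{proof}
Split $U_1$ by degree. Given the splitting of $U_{j-1}$, transport it to $U_j$ by Lemma~\ref{lem:transport}, and decompose each summand by degree. Each root is nonzero on only one transported summand and in only one degree, so the result is again a splitting.
\end{proof}

We can now specify the indexing in Theorem~\ref{thm:main}. For each word $\ba$ of length $k$ and each factor $y+e$ of $\psi_\ba^G$, counted with multiplicity, we create an index $i$ with
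\[e_i^{N_1}=a_1,\quad\dots,\quad e_i^{N_k}=a_k,\quad e_i^G=e.\]
By \eqref{eq:refine}, exactly $\dim U_\bb$ indices have a word beginning with a given word $\bb$. So this lists the exponents of every group in the chain with the correct multiplicities. The exponents increase weakly along the chain, because $L^K_\ba\subseteq S\otimes U_\ba$ vanishes in degrees below the last letter of $\ba$.

\begin{remark}\label{rem:matching}
The exponents of $G$ that are matched with an exponent $e$ of $N_j$ are the degrees of a basis of $L^G\cap(S\otimes(U_j)_e)$, where $(U_j)_e$ is the component of degree $e$. Suppose, for example, that $U_j=U'\oplus U''$, where $U'$ is graded and fixed by $G$, and $U''$ is homogeneous of degree $c$. All roots vanish on $U'$. Hence the exponents carried by $U'$ are matched with themselves, and the other exponents of $G$ are matched with $c$.
\end{remark}

\subsection{Coset sums}
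The next proposition takes the place of the coset formula of \cite[Theorem 3.3]{BLM}. It does not assume that $g$ normalizes $K$.

\begin{proposition}\label{prop:divisible}
Let $K$ be a reflection subgroup, and let $u_1,\dots,u_r$ be a homogeneous basis of $\Omega^K$, of degrees $e_1,\dots,e_r$. If $g\in G$ fixes $u_1,\dots,u_m$, then
\[\prod_{i=1}^m(q+e_i)\quad\text{divides}\quad\sum_{h\in gK}w(h)\,q^{\fix_V(h)}.\]
\end{proposition}

\begin{proof}
The operator $T=\frac1{|K|}\sum_{n\in K}ng^{-1}$ on $S\otimes\bigwedge M^*$ has bigraded trace
\[\Theta(x,y)=\frac1{|K|}\sum_{h\in gK}\frac{\det(1+yh|_M)}{\det(1-xh|_V)}.\]
Its image lies in $\Lambda=(S\otimes\bigwedge M^*)^K$, so $\Theta$ is also its trace on $\Lambda$. By Theorem~\ref{thm:exterior}, $\Lambda$ is free over the exterior algebra on $u_1,\dots,u_m$. Moreover, $T$ commutes with multiplication by these elements, since they are fixed by $g$ and by $K$. Filtering $\Lambda$ by powers of the ideal $(u_1,\dots,u_m)$, we find that $\Theta$ is the product of $\prod_{i\leq m}(1+yx^{e_i})$ and the trace of $T$ on $\Lambda/(u_1,\dots,u_m)$. The latter is a polynomial in $y$.

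Substitute $y=q(1-x)-1$. For $0<x<1$ we obtain a polynomial in $q$, of degree at most $r$, that is divisible by
\[\prod_{i=1}^m\Bigl(q+\frac{x^{-e_i}-1}{1-x}\Bigr).\]
Now let $x\to1$. Since $\fix_M(h)\geq\fix_V(h)$, the summand indexed by $h$ tends coefficientwise to $w(h)q^{\fix_V(h)}$. The displayed divisor is monic and tends to $\prod_{i\leq m}(q+e_i)$, so the divisibility persists in the limit.
\end{proof}

Taking $g=1$ and comparing leading terms gives Theorem~\ref{thm:OS} for admissible modules, by essentially the original argument:
\begin{equation}\label{eq:OS}
\sum_{h\in K}w(h)\,q^{\fix_V(h)}=\prod_{i=1}^r(q+e_i^K)=\psi^K_\emptyset(q).
\end{equation}

The weights $w(g)$ can cancel. To handle chains we must know that this cancellation occurs flat by flat. For a function $\lambda\colon G\to\CC$ and a flat $Y$, put
\[\phi_\lambda(Y)=\sum_{g\,:\,V^g=Y}\lambda(g)\,w(g).\]
The proof of the next lemma passes to parabolic subgroups, as is done for normalizing cosets in~\cite{BLM}.

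\begin{lemma}\label{lem:rigid}
Let $U$ be any frame of a reflection subgroup $N$, and let $A\subseteq U$ be a subspace. Let $\lambda$ be constant on left cosets of $N$ and supported on elements that fix $A$ pointwise. If $\phi_\lambda(Y)=0$ for all flats with $\dim Y\geq\dim A$, then $\phi_\lambda=0$.
\end{lemma}

\begin{proof}
Fix a flat $X$ and a generic point $v\in X$. The polynomial
\[Q(q)=\sum_{g\in G_X}\lambda(g)\,w(g)\,q^{\fix_V(g)}=\sum_{Y\supseteq X}\phi_\lambda(Y)\,q^{\dim Y}\]
has degree less than $\dim A$. We show that $Q=0$. Its coefficient of $q^{\dim X}$ is $\phi_\lambda(X)$, so this will prove the lemma.

For $u\in U$, let $\tilde u(z)=u(z+v)$. Translation by $v$ commutes with $G_X$, so $\tilde u\in\Omega^{N_X}$. The translates of a basis of $U$ have determinant $\Delta_N(z+v)=\Delta_{N_X}(z)\,\delta(z)$, where $\delta(0)\neq0$. By Theorem~\ref{thm:gutkin} for the reflection group $N_X$, the matrix expressing these translates in a homogeneous basis of $\Omega^{N_X}$ is invertible at $0$. Hence $u\mapsto\tilde u$ induces an isomorphism
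\[U\longrightarrow\overline\Omega=\Omega^{N_X}/S^{N_X}_+\Omega^{N_X}.\]

Let $B$ be the span of all homogeneous components of the $\tilde u$ with $u\in A$. This is a graded subspace of $\Omega^{N_X}$, and its image in $\overline\Omega$ has some dimension $m\geq\dim A$. So $B$ contains $m$ members of a homogeneous basis of $\Omega^{N_X}$. Every $g\in G_X$ with $\lambda(g)\neq0$ fixes $B$ pointwise. Since $\lambda$ is constant on left cosets of $N_X$, Proposition~\ref{prop:divisible} shows that $Q$ is divisible by a polynomial of degree $m$. Therefore $Q=0$.
\end{proof}

Let $U$ be an adapted frame of $N$. We call the coset $gN$, and each of its elements, \defn{tight} if $\dim U^g=\fix_{V/N}(g)$.

\begin{corollary}\label{cor:vanish}
Let $U$ be an adapted frame of $N$.
\begin{enumerate}[(i)]
\item If $\lambda$ is the indicator function of a coset that is not tight, then $\phi_\lambda=0$.
\item Let $\lambda$ be constant on left cosets of $N$, with $\phi_\lambda=0$. If $\tau(g)$ depends only on $U^g$, then $\phi_{\lambda\tau}=0$.
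\end{enumerate}
\end{corollary}

\begin{proof}
(i) If $gN$ is not tight, then $\fix_{V/N}(g)<\dim U^g$ by Proposition~\ref{prop:rank}. Apply Lemma~\ref{lem:rigid} with $A=U^g$.

(ii) Let $\lambda_A$ agree with $\lambda$ on $\{g\mid U^g=A\}$ and vanish elsewhere. It suffices to show that every $\phi_{\lambda_A}$ is zero. Otherwise, choose $A$ of maximal dimension with $\phi_{\lambda_A}\neq0$. By Lemma~\ref{lem:rigid}, there is a flat $Y$ with $\dim Y\geq\dim A$ and $\phi_{\lambda_A}(Y)\neq0$. Any $A'$ with $\phi_{\lambda_{A'}}(Y)\neq0$ contains $U^{G_Y}$, and by Proposition~\ref{prop:rank} it satisfies
\[\dim A'\leq\dim A\leq\dim Y\leq\dim U^{G_Y}.\]
So $A'=U^{G_Y}$, and $A$ is the only such subspace. Then $\phi_\lambda(Y)=\phi_{\lambda_A}(Y)\neq0$, a contradiction.
\end{proof}

\section{Proofs of the Main Theorems}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}
Fix adapted frames $U_1,\dots,U_k$ of $N_1\leq\dots\leq N_k$, and the splittings of Proposition~\ref{prop:words}. Let $t_{j,e}$ be complex parameters, for $1\leq j\leq k$ and $e\geq0$, and put
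\[\tau_j(g)=\prod_et_{j,e}^{\dim(U_j^g)_e}.\]
Define $p_\emptyset=q$ and, for a word $\ba$ of length $j$,
\[p_\ba=t_{j,a_j}\,(p_{\ba^-}+a_j)-a_j.\]
We prove the following strengthening of Theorem~\ref{thm:main}, with the convention $N_0=1$.

\begin{theorem}\label{thm:refined}
For $0\leq j\leq k$ and every reflection subgroup $K$ with $N_j\leq K\leq G$,
\[\sum_{g\in K}w(g)\,q^{\fix_V(g)}\,\tau_1(g)\cdots\tau_j(g)=\prod_{|\ba|=j}\psi^K_\ba(p_\ba).\]
\end{theorem}

We first observe that if $C$ is a left coset of $N_j$ that is not tight, then
\begin{equation}\label{eq:nontight}
\sum_{g\in C}w(g)\,q^{\fix_V(g)}\,\tau_1(g)\cdots\tau_{j-1}(g)=0.
\end{equation}
Indeed, the indicator function $\lambda$ of $C$ has $\phi_\lambda=0$ by Corollary~\ref{cor:vanish}(i). For $l<j$, the function $\lambda\,\tau_{j-1}\cdots\tau_{l+1}$ is constant on left cosets of $N_l$. We may therefore apply Corollary~\ref{cor:vanish}(ii) to $N_{j-1},\dots,N_1$ in turn, and \eqref{eq:nontight} follows.

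\begin{proof}[Proof of Theorem~\ref{thm:refined}]
The case $j=0$ is \eqref{eq:OS}. Let $j\geq1$, and assume the statement for $j-1$. Write $N=N_j$ and $U=U_j$, and fix $K\geq N$. All words $\ba$ and $\bb$ below have length $j$.

\emph{Step 1: intermediate subgroups.} Let $\PP$ be the set of intersections of the hyperplanes $\ker\xi_H\subset U$, including $U$ itself. Each root is nonzero on only one $U_\ba$. Hence every $A\in\PP$ is the direct sum of the spaces $A_\ba=A\cap U_\ba$, and $\PP$ is the product of the posets $\PP_\ba=\{A_\ba\mid A\in\PP\}$.

For $A\in\PP$, let $K(A)$ be generated by the reflections of $K$ that fix $A$ pointwise. It contains $N$. Let $H\in\A_N$. If $\xi_H(A)=0$, then $K(A)_H=K_H$. Otherwise $K(A)_H$ fixes $A+\ker\xi_H=U$, and so $\kappa_{K(A)}(H)=\kappa_N(H)$ by Lemma~\ref{lem:saito}(ii). It follows from \eqref{eq:LK} that $\psi_\ba^{K(A)}$ depends only on $A_\ba$. We denote it by $\chi_{\ba,A_\ba}$. Note that
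\[\chi_{\ba,U_\ba}(y)=(y+a_j)^{\dim U_\ba}.\]
Define polynomials $\tilde\chi_{\ba,B}$ by M\"obius inversion in $\PP_\ba$, so that
\[\chi_{\ba,B}=\sum_{B'\supseteq B}\tilde\chi_{\ba,B'}\qquad\text{for all }B\in\PP_\ba.\]

\emph{Step 2: tight cosets.} Consider a tight coset of $N$ in $K$. Choose $g$ in it with $\fix_V(g)=\fix_{V/N}(g)$, and let $X=V^g$. Then $U^g\supseteq U^{G_X}$ and $\dim U^g=\dim X$, so Proposition~\ref{prop:rank} gives $U^g=U^{G_X}\in\PP$. By Theorem~\ref{thm:steinberg}, $g$ is a product of reflections in $K_X$, and these fix $U^g$. Thus $gN\subseteq K(U^g)$. We conclude that a tight element $g\in K$ lies in $K(A)$ if and only if $U^g\supseteq A$.

For $A\in\PP$, put
\[Z(A)=\sum_{\substack{g\in K\text{ tight}\\ U^g=A}}w(g)\,q^{\fix_V(g)}\,\tau_1(g)\cdots\tau_{j-1}(g).\]
Apply the induction hypothesis to $K(A)$. By \eqref{eq:nontight} and \eqref{eq:refine}, it reads
\[\sum_{A'\supseteq A}Z(A')=\prod_\ba\chi_{\ba,A_\ba}(p_{\ba^-}).\]
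M\"obius inversion in the product poset $\PP$ then gives
\begin{equation}\label{eq:Z}
Z(A)=\prod_\ba\tilde\chi_{\ba,A_\ba}(p_{\ba^-}).
\end{equation}

\emph{Step 3: each factor is a pure power.} We claim that, for $B\in\PP_\ba$,
\begin{equation}\label{eq:power}
\tilde\chi_{\ba,B}(y)=c_{\ba,B}\,(y+a_j)^{\dim B}\qquad\text{for some }c_{\ba,B}\in\CC.
\end{equation}
These polynomials do not involve the parameters, so we may set every $t_{l,e}$ equal to $1$. Then every $p_{\bb^-}$ equals $q$. Take $A=B\oplus\bigoplus_{\bb\neq\ba}U_\bb$. The polynomial $Z(A)$ is a sum over tight cosets that fix $A$. Its degree is at most $\dim A$ by tightness, and it is divisible by $\prod_\bb(q+b_j)^{\dim A_\bb}$ by Proposition~\ref{prop:divisible}. It is therefore a constant multiple of this product. In \eqref{eq:Z}, the factors with $\bb\neq\ba$ are $(q+b_j)^{\dim U_\bb}$. Cancelling them gives \eqref{eq:power}.

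\emph{Step 4: the new variables.} If $U^g=A\in\PP$, then $\tau_j(g)=\prod_\ba t_{j,a_j}^{\dim A_\ba}$. By \eqref{eq:power} and the definition of $p_\ba$,
\[t_{j,a_j}^{\dim A_\ba}\,\tilde\chi_{\ba,A_\ba}(p_{\ba^-})=\tilde\chi_{\ba,A_\ba}(p_\ba).\]
Cosets that are not tight contribute nothing, by \eqref{eq:nontight}, since $\tau_j$ is constant on each of them. Hence the sum in the theorem equals
\[\sum_{A\in\PP}\prod_\ba\tilde\chi_{\ba,A_\ba}(p_\ba)=\prod_\ba\sum_{B\in\PP_\ba}\tilde\chi_{\ba,B}(p_\ba)=\prod_\ba\chi_{\ba,(U^G)_\ba}(p_\ba),\]
because $U^G$ is the smallest member of $\PP$. Finally, $K(U^G)=K$, so the last product is $\prod_\ba\psi_\ba^K(p_\ba)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In Theorem~\ref{thm:refined}, take $j=k$ and $K=G$, and set $t_{l,e}=t_l$. Unwinding the recursion, a factor $y+e$ of $\psi^G_\ba$ contributes
\[p_\ba+e=(q+a_1)\,t_1\cdots t_k+(a_2-a_1)\,t_2\cdots t_k+\dots+(a_k-a_{k-1})\,t_k+(e-a_k).\]
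With the indexing of Section~\ref{sec:numerology}, this gives the required product.

In the sum, we replace $\tau_j(g)=t_j^{\dim U_j^g}$ by $t_j^{\fix_{V/N_j}(g)}$ for $j=k,k-1,\dots,1$ in turn. The replacement at step $j$ affects only the cosets of $N_j$ that are not tight. On each of these the factors of index at least $j$ are constant, so by \eqref{eq:nontight} the coset contributes zero both before and after the replacement.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:converse}}
Here $M=V$, so $w(g)=1$ for all $g$.

Assume (i). The coefficient of $q^{r-1}$ in the sum is $\sum_st^{\fix_E(s)}$, where $s$ runs over the reflections. In the product, this coefficient involves only $t^r$ and $t^{r-1}$. This gives (ii). Condition (iii) also implies (ii), since $\fix_{V/N}(s)\geq r-1$.

Assume (ii). By Remark~\ref{rem:V}, the frame $U=dE^*$ is adapted, and $\dim U^g=\fix_E(g)$. Since $w=1$, the indicator function $\lambda$ of a coset never has $\phi_\lambda=0$. By Corollary~\ref{cor:vanish}(i), every coset is therefore tight, which is (iii). Theorem~\ref{thm:main} now gives (i).\qed

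\section{Normal Subgroups Revisited}\label{sec:revisited}

Let $N$ be normal. The frame $U=(\mathcal C_N\otimes M^*)^N$ is $G$-stable \cite[Proposition 12.2]{LT}, so it is adapted by the proof of Theorem~\ref{thm:normal}. Since $N$ acts trivially on $U$,
\[\Omega^G=(S^N\otimes U)^G=\bigoplus_e(S\otimes U_e)^G.\]
By Remark~\ref{rem:matching}, the exponents of $G$ matched with an exponent $e$ of $N$ are the numbers $e+e_i^G(U_e^*)$. For $M=V^\sigma$ we have $U^*=U_\sigma^N$, and the case $k=1$ of Theorem~\ref{thm:main} becomes Theorem~\ref{thm:AW}.

Normal subgroups also supply further admissible modules. Apply Proposition~\ref{prop:rank} with $M=V$ to the $G$-stable frame $dE^*$. It shows that $E=V/N$ is an admissible $G$-module, and hence so is each of its Galois twists. For $N\neq1$ these modules are not faithful, so they are not Galois twists of $V$.

\section{Classification in Types $A$, $D$, $E$ and $H$}\label{sec:classification}

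In these types we can decide exactly when the sum formed with $\fix_{V/N}$ factors.

\begin{proposition}\label{prop:ADEH}
Let $G$ be an irreducible real reflection group of type $A_n$, $D_n$, $E_6$, $E_7$, $E_8$, $H_3$ or $H_4$, and let $N$ be a reflection subgroup. The following are equivalent:
\begin{enumerate}[(i)]
\item $\sum_{g\in G}q^{\fix_V(g)}t^{\fix_{V/N}(g)}=\prod_{i=1}^r(qt+a_it+b_i)$ for some constants $a_i,b_i$;
\item $N$ is $V$-pseudonormal in $G$;
\item $N=G$, or $|N|\leq2$, or $G=\mathfrak S_{n+1}$ and $N$ is conjugate to some $\mathfrak S_h$.
\end{enumerate}
\end{proposition}

\begin{proof}
Theorem~\ref{thm:main} shows that (ii) implies (i). In each case of (iii), $N$ has a system of basic invariants whose members are linear or $G$-invariant. For $|N|=2$ use the $G$-invariant quadratic form, and for $\mathfrak S_h$ use the power sums of degrees $2,\dots,h$ in all the variables. A reflection fixes a hyperplane in $V^*$, so (iii) implies (ii).

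Assume (i). Suppose that $s\neq s'$ are reflections with $sN=s'N$, and let $X=V^s\cap V^{s'}$. The group $G_X$ is dihedral of order $2p$ with $p$ prime. Its reflection subgroup $N_X$ contains the rotation $ss'$, so $N_X=G_X$ and $s\in N$. Thus the cosets on which $\fix_{V/N}=r-1$ are in bijection with the reflections outside $N$.

The coefficient of $t^r$ in (i) shows that the $a_i$ are the exponents of $N$. Setting $t=1$ shows that the $a_i+b_i$ are the exponents of $G$. So $\sum_ib_i$ is the number of reflections outside $N$. Setting $q=1$ gives
\[\sum_{gN\in G/N}t^{\fix_{V/N}(g)}=\prod_{i=1}^r\Bigl(t+\frac{b_i}{a_i+1}\Bigr).\]
The left-hand side has no positive root, so $b_i\geq0$. Its coefficient of $t^{r-1}$ gives $\sum_ib_i/(a_i+1)=\sum_ib_i$. Hence $b_i=0$ whenever $a_i>0$, and the positive exponents of $N$ form a submultiset of the exponents of $G$.

The exponent $1$ occurs once for $G$, and once for each irreducible component of $N$. So $N$ is trivial or irreducible. Suppose that $N\neq G$ has rank at least two. If $N$ is of type $A$, its exponent $2$ forces $G$ to be of type $A$, and we are in case (iii). If $N$ is of type $D_h$ with $h\geq4$, its exponent $3$ forces $G$ to be of type $D_n$ with $n>h$, since type $A$ has no such reflection subgroup. But the exponent $h-1$ of $D_h$ is even or repeated, and the only such exponent of $D_n$ is $n-1$. Finally, $E_6$ and $I_2(5)$ are excluded by their exponent $4$, and $E_7$ and $H_3$ by their exponent $5$.
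\end{proof}

\section{Examples}\label{sec:examples}

In each example, the matching of exponents comes from Remark~\ref{rem:matching}.

\subsection{Rank two}
For $h\mid m$, the subgroup $I_2(h)\leq I_2(m)$ has basic invariants $xy$ and $x^h+y^h$. The first is invariant under $I_2(m)$, so the subgroup is $V$-pseudonormal, although it is normal only when $m/h\leq2$. The sum is
\[(q+1)\,t\,\bigl((q+h-1)t+m-h\bigr).\]

A pseudonormal subgroup that is not normal need not share any basic invariant with $G$. Let $G$ be $G_{12}$, $G_{13}$ or $G_{22}$. These groups contain $-1$, and all their reflections have order two. For a reflection $s$, the subgroup $N=\langle s,-s\rangle$ has basic invariants $x^2$ and $y^2$ in suitable coordinates. Each reflection of $G$ fixes a plane in the three-dimensional space of quadratic forms, and this plane meets the span of $x^2$ and $y^2$ in at least a line. So $N$ is $V$-pseudonormal. For $G_{22}$ the sum is $(qt+t+10)(qt+t+18)$.

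\subsection{The family $G(m,1,n)$}
Let $d\mid m$ and $N=G(m,1,h)\times C_d^{\,n-h}\leq G=G(m,1,n)$. Let $M=V^\sigma$, where $\sigma$ raises $m$-th roots of unity to the power $s$, with $1\leq s\leq m$. Put $c=d\lceil s/d\rceil-s$. Writing $x_j^\sigma$ for the coordinates on $M$, define
\[u_i=\sum_{j=1}^nx_j^{mi-s}\otimes x_j^\sigma\quad(1\leq i\leq h),\qquad u_j=x_j^c\otimes x_j^\sigma\quad(h<j\leq n).\]
These elements are $N$-invariant and have determinant $\pm\Delta_N$, so they span a frame $U$ of $N$. The first $h$ of them are $G$-invariant.

To see that $U$ is adapted, we need only consider hyperplanes with $G_H\not\leq N$. Let $j>h$. If $H=\{x_j=0\}$, then $G_H$ fixes every basis vector except possibly $u_j$. It fixes $u_j$ as well when $\kappa_N(H)=c$ equals $\kappa_G(H)=m-s$. If $H=\{x_i=\zeta x_j\}$ with $i<j$, then $\kappa_N(H)=0$ and $\kappa_G(H)=1$. The reflection in $H$ either moves only $u_j$, or exchanges the lines through $u_i$ and $u_j$ and fixes the other basis vectors. In both cases it fixes a hyperplane of $U$. Therefore
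\[\sum_{g\in G}w_{V^\sigma}(g)\,q^{\fix_V(g)}t^{\fix_{V/N}(g)}=\prod_{i=1}^h(q+mi-s)t\prod_{i=h+1}^n\bigl((q+c)t+mi-s-c\bigr).\]
Theorem~\ref{thm:main} applies equally to any chain of these subgroups. For $n\geq2$ and $0<h<n$, none of them with $|G(m,1,h)|>d^h$ is normal.

\subsection{An exceptional chain $G(4,4,4)<G_{29}<G_{31}$}
We use the classical description of $G_{31}$ due to Maschke~\cite{Ma}. The group permutes six quartics $\Phi_1,\dots,\Phi_6$ through $\mathfrak S_6$, and its reflections act as transpositions. The power sums $P_l$ of the quartics satisfy $P_1=0$ and $P_4\in\CC P_2^2$, and $P_2,P_3,P_5,P_6$ are basic invariants of $G_{31}$. The stabilizer of $\Phi_6$ is $N_2=G_{29}$, and the subgroup fixing both $\Phi_5$ and $\Phi_6$ is $N_1=G(4,4,4)$. Neither is normal.

The systems
\[(\Phi_5,\Phi_6,P_2,P_3)\qquad\text{and}\qquad(\Phi_6,P_2,P_3,P_5)\]
are basic invariants of $N_1$ and $N_2$, respectively. Indeed, each vanishes only at the origin, and its degrees multiply to the order of the group. A transposition fixes a hyperplane in the span of the $\Phi_l$, so both subgroups are $V$-pseudonormal. The triples $(e_i^{N_1},e_i^{N_2},e_i^G)$ are
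\[(7,7,7),\qquad(11,11,11),\qquad(3,19,19),\qquad(3,3,23).\]
Theorem~\ref{thm:main} gives
\begin{multline*}
\sum_{g\in G_{31}}q^{\fix_V(g)}\,t_1^{\fix_{V/N_1}(g)}\,t_2^{\fix_{V/N_2}(g)}\\
=t_1^2t_2^2\,(q+7)(q+11)\bigl((q+3)t_1t_2+16t_2\bigr)\bigl((q+3)t_1t_2+20\bigr).
\end{multline*}

\subsection{The limits of the converse}\label{sec:limit}
Let $G=G(4,1,2)$ and $N=\langle\mathrm{diag}(-1,1)\rangle$. The nine reflections outside $N$ lie in eight of the fifteen nontrivial cosets. Hence
\[\sum_{g\in G}q^{\fix_V(g)}t^{\fix_{V/N}(g)}=(q^2+q)t^2+(9q+7)t+14=(qt+t+2)(qt+7).\]
However, $N$ is not $V$-pseudonormal. Up to scalars, its basic invariants are $y$ and $x^2+cy^2$ for some $c\in\CC$. The reflection $(x,y)\mapsto(\zeta y,\zeta^{-1}x)$ moves $y$, and it fixes $x^2+cy^2$ only if $c=\zeta^2$. This cannot hold for both $\zeta=1$ and $\zeta=i$. So the equivalence of (i) and (ii) in Proposition~\ref{prop:ADEH} does not extend to all complex reflection groups, whereas Theorem~\ref{thm:converse} holds for all of them.

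\end{document}
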